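# Mallows processes that are sorting networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corsini constructed a Markov process on the symmetric group whose law at time $t$ is the Mallows measure with parameter $t$. His process uses every transposition, and he asked for which $n$ adjacent transpositions suffice. We show that they always do. In every Coxeter group of finite rank there is a unique Markov Mallows process that climbs the weak order one generator at a time and has gradient jump rates. This proves a conjecture of Jin and answers a question of Adamczak and Kotowski. We also determine which sets of transpositions a smooth Mallows process can use, and we show that all Mallows sorting networks have the same scaling limit.

## 1. Previous results and new results

### 1.1 What was known

An *inversion* of $\sigma\in S_n$ is a pair $i<j$ with $\sigma(i)>\sigma(j)$. Let $\ell(\sigma)$ be the number of inversions. The left and right inversion numbers are
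$$\mathrm{Inv}_j(\sigma)=\#\{i<j:\sigma(i)>\sigma(j)\},\qquad \mathrm{Inv}^*_j(\sigma)=\#\{k>j:\sigma(k)<\sigma(j)\}.$$
The Mallows measure is $\pi_t(\sigma)\propto t^{\ell(\sigma)}$. A *Mallows process* is a càdlàg process $(M_t)_{t\ge0}$ with $M_t\sim\pi_t$ for all $t$. It is *smooth* if each jump raises one $\mathrm{Inv}_j$ by one and fixes the others. It is *regular* if, in addition, the processes $\mathrm{Inv}_j(M_t)$ are independent.

Corsini [C, Theorem 1.1] proved that there is a unique regular Markov Mallows process, the *birth process*. He showed that regular processes use all transpositions [C, Theorem 1.2]. He conjectured that for $n\ge3$ some smooth process omits a transposition [C, Conjecture 1]. He also asked for which $n$ there is a smooth process using only adjacent transpositions, noting that there is one for $n=3$ [C, Question 2].

Adamczak and Kotowski [AK] found the global and local limits of the birth process. They asked for a canonical Mallows process with unit increments of $\ell$ that does not distinguish left from right inversions. Dubach [D] constructed another smooth process, for $t<1$, from an infinite analogue of Corsini's.

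Earlier, Jin [J, Section 6] conjectured that for $t<t'$ one can couple $\pi_t$ and $\pi_{t'}$ so that the inversion sets are nested. This is stochastic domination in the weak order. The usual route through positive association is unavailable. Johnson, Leader and Long [JLL] proved that up-sets of the strong Bruhat order are positively correlated under Mallows measures, but that up-sets of the weak order need not be, even at $t=1$.

To our knowledge, these conjectures and questions have remained open.

### 1.2 What is new

Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty, identity $e$ and length function $\ell$. Let $R>0$ be the radius of convergence of $Z(t)=\sum_w t^{\ell(w)}$, so that $R=\infty$ when $W$ is finite. For $0\le t<R$, put $\pi_t(w)=t^{\ell(w)}/Z(t)$. The directed edges
$$E=\{(w,sw): w\in W,\ s\in S,\ \ell(sw)=\ell(w)+1\}$$
generate the (left) *weak order*. For $f:W\to\mathbb R$, write $\nabla f(u,v)=f(v)-f(u)$.

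A *sorting Mallows process* is a càdlàg process $(M_t)_{0\le t<R}$ with $M_t\sim\pi_t$, all of whose jumps $(M_{t-},M_t)$ lie in $E$. It is *Markov with gradient rates* if it is a Markov jump process whose rates $r_t:E\to[0,\infty)$ are continuous in $t\in(0,R)$ and satisfy $r_t=\nabla\varphi_t$ for some functions $\varphi_t:W\to\mathbb R$.

**Theorem 1.** *Every such $(W,S)$ has exactly one sorting Mallows process, in law, that is Markov with gradient rates. Its rates are strictly positive and are given by (5) below. Its law is invariant under automorphisms of $(W,S)$. If $W$ is finite, with longest element $w_0$, then also:*

1. *the rates are rational functions of $t$;*
2. *the jumps almost surely spell a reduced word of $w_0$, and each reduced word has positive probability;*
3. *the process $(M_{(1/t)-}\,w_0)_{t>0}$ has the same law as $(M_t)_{t>0}$.*

Take $W=S_n$, with generators $s_k=(k\ k{+}1)$, and think of particle $i$ as sitting at site $\sigma(i)$. An edge of $E$ swaps two neighbouring particles. It creates one inversion and destroys none. The process is therefore a random sorting network in the sense of [AHRV], with exact Mallows marginals. This has three consequences.

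- The process is smooth and uses only adjacent transpositions. So the answer to Corsini's Question 2 is "all $n$". (Section 4 discusses a point of convention.)
- The pair $(M_t,M_{t'})$ proves Jin's conjecture, and its analogue for every Coxeter group of finite rank.
- All the numbers $\mathrm{Inv}_j$ and $\mathrm{Inv}^*_j$ are nondecreasing in time. The law is invariant under $\sigma\mapsto w_0\sigma w_0$, which exchanges left and right inversion numbers. This answers the question of Adamczak and Kotowski.

For $n\ge3$, a sorting process cannot have independent inversion numbers, by [C, Theorem 1.2]. The gradient condition replaces independence. Indeed, the birth process raises $\mathrm{Inv}_j$ from $k$ to $k+1$ at a rate $p_j(t,k)$, and these rates are the gradient of $\sum_j\sum_{k<\mathrm{Inv}_j}p_j(t,k)$. Applied to the graph of all smooth jumps, our uniqueness argument shows that this property characterizes the birth process.

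The proof of Theorem 1 also gives a correlation inequality. For Mallows measures it strengthens the Bruhat-order inequality of [JLL], since only one of the two functions needs to be monotone in that order.

**Theorem 2.** *Let $0<t<R$ and let $f,g:W\to\mathbb R$ be bounded. If $f$ is nondecreasing in the weak order and $g$ is nondecreasing in the Bruhat order, then $\mathrm{Cov}_{\pi_t}(f,g)\ge0$.*

For a smooth Mallows process on $S_n$, let $\mathcal T(M)$ be the set of all $\tau\sigma^{-1}$ such that a jump $\sigma\to\tau$ occurs with positive probability. Let $\mathcal T$ be the set of transpositions and $\mathcal T^a$ the set of adjacent ones. Corsini showed that $\mathcal T^a\subseteq\mathcal T(M)\subseteq\mathcal T$. There is no other restriction.

**Theorem 3.** *For every $n$ and every $A$ with $\mathcal T^a\subseteq A\subseteq\mathcal T$, there is a smooth Markov Mallows process with $\mathcal T(M)=A$.*

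Finally, we determine the trajectories. For $x,a\in[0,1]$, let
$$z_{x,a}(\beta)=\frac1\beta\log\frac{(1-a)e^{\beta x}+ae^\beta}{(1-a)e^{\beta x}+a},\qquad z_{x,a}(0)=a.$$

**Theorem 4.** *For each $n$, let $M^n$ be any sorting Mallows process on $S_n$, Markov or not. Put $X_i(\beta)=M^n_{\exp(\beta/n)}(i)/n$. Then, for every $T>0$,*
$$\max_{1\le i\le n}\ \sup_{|\beta|\le T}\big|X_i(\beta)-z_{i/n,X_i(0)}(\beta)\big|\longrightarrow0\quad\text{in probability.}$$

Adamczak and Kotowski obtained these curves for the birth process, for particles $\alpha n<i<(1-\alpha)n$ with $\alpha>0$ fixed. Theorem 4 concerns a different class of processes, makes no assumption on rates, and includes the boundary particles. Corollary 6 deduces the limiting space-time density of swaps.

**Ideas from elsewhere.** The auxiliary chain below is the biased adjacent-transposition shuffle and its Coxeter analogue [BBHM, DR]; its monotonicity in the Bruhat order is standard. Monotone semigroups are a classical source of correlation inequalities [H, HP]. Describing a curve of measures by a gradient field is familiar from optimal transport [M]. The observation we add is that Bruhat monotonicity of the auxiliary chain forces this field to point upward along every edge of the weak order.

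## 2. The auxiliary chain

Write $\le$ for the Bruhat order. We use two standard facts [BB, Chapter 2]. First, $u<v$ whenever $(u,v)\in E$, and $\ell$ is increasing in this order. Second, the *lifting property* [BB, Proposition 2.2.7] holds:

> If $a<b$, $s\in S$, $\ell(sa)>\ell(a)$ and $\ell(sb)<\ell(b)$, then $a\le sb$ and $sa\le b$.

Let $s^+(w)$ and $s^-(w)$ be the longer and the shorter element of $\{w,sw\}$.

**Lemma 5.** *The maps $s^+$ and $s^-$ preserve the Bruhat order.*

*Proof.* Let $u\le v$, and put $a=s^-(u)$ and $b=s^+(v)$. Then $a\le u\le v\le b$. Multiplication by $s$ lengthens $a$ and shortens $b$, so $a\ne b$. The lifting property gives $s^-(u)=a\le sb=s^-(v)$ and $s^+(u)=sa\le b=s^+(v)$. ∎

For $J:E\to\mathbb R$, define the net inflow
$$\partial J(w)=\sum_{u:(u,w)\in E}J(u,w)-\sum_{v:(w,v)\in E}J(w,v).$$
Let $E_k$ be the finite set of edges from length $k$ to length $k+1$. Then
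$$\sum_{\ell(w)\le k}\partial J(w)=-\sum_{E_k}J.\tag{1}$$
If $J$ is absolutely summable and $f$ is bounded, then
$$\sum_w f(w)\,\partial J(w)=\sum_EJ\,\nabla f.\tag{2}$$
For a measure $p$ on $W$ and a function $r$ on $E$, write $(pr)(u,v)=p(u)r(u,v)$.

Fix $t\in(0,R)$. Consider the continuous-time chain that, for each $s\in S$, applies $s^+$ at rate $t$ and $s^-$ at rate $1$. We call its time variable $\theta$ and its semigroup $P^t_\theta$. Its generator is
$$Lf(w)=t\sum_{v:(w,v)\in E}\nabla f(w,v)-\sum_{u:(u,w)\in E}\nabla f(u,w).$$
Since $\pi_t(v)=t\pi_t(u)$ for $(u,v)\in E$, the chain is reversible for $\pi_t$, and
$$t\,\partial(\pi_t\nabla f)(w)=-\pi_t(w)Lf(w).\tag{3}$$
The chain is irreducible and has bounded total jump rate. So $L$ is a bounded, self-adjoint, nonpositive operator on $L^2(\pi_t)$, and its kernel consists of the constants. Hence, for $g\in L^2(\pi_t)$, the function $P^t_\theta g$ converges to $\mathbb E_{\pi_t}g$ in $L^2(\pi_t)$, and thus pointwise, as $\theta\to\infty$. Note that $\ell\in L^2(\pi_t)$, because $t<R$.

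Let $g$ be either $\ell$ or a bounded Bruhat-nondecreasing function. Start two copies of the chain at the ends of an edge $(u,v)\in E$, and drive them by the same clocks. By Lemma 5 they stay ordered in the Bruhat order. Therefore $\nabla P^t_\theta g\ge0$ on $E$.

Put $g_U=\int_0^UP^t_\theta g\,d\theta$. Then $\nabla g_U$ is nonnegative and nondecreasing in $U$. Since $Lg_U=P^t_Ug-g$, equation (3) gives
$$t\,\partial(\pi_t\nabla g_U)(w)=\pi_t(w)\big(g(w)-P^t_Ug(w)\big).\tag{4}$$

**Proof of Theorem 2.** Here $g_U$ is bounded, so $\pi_t\nabla g_U$ is summable. By (2) and (4),
$$\mathbb E_{\pi_t}\big[f\,(g-P^t_Ug)\big]=t\sum_{(u,v)\in E}\pi_t(u)\,\nabla g_U(u,v)\,\nabla f(u,v)\ge0.$$
As $U\to\infty$, the left side tends to $\mathrm{Cov}_{\pi_t}(f,g)$. ∎

## 3. Proof of Theorem 1

**The rates.** For $(u,v)\in E$ and $0<t<R$, define
$$r_t(u,v)=\int_0^\infty\big(P^t_\theta\ell(v)-P^t_\theta\ell(u)\big)\,d\theta=\lim_{U\to\infty}\nabla\ell_U(u,v).\tag{5}$$
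In the coupling above, the difference of lengths is always nonnegative, and it equals $1$ until the first clock rings. Thus
$$r_t(u,v)\ge\frac1{|S|(1+t)}>0.$$

By (1) and (4),
$$t\sum_{E_k}\pi_t\nabla\ell_U=\sum_{\ell(w)\le k}\pi_t(w)\big(P^t_U\ell(w)-\ell(w)\big).$$
The right side has a finite limit as $U\to\infty$, and all terms on the left are nonnegative. So every rate is finite. Summing along a path from $e$ to $w$ shows that
$$\varphi_t(w)=\lim_{U\to\infty}\big(\ell_U(w)-\ell_U(e)\big)$$
exists. Clearly $r_t=\nabla\varphi_t$.

Each sum in (4) is finite, so we may let $U\to\infty$ there. This gives
$$\partial(\pi_tr_t)(w)=\frac{\pi_t(w)}t\big(\ell(w)-\mathbb E_{\pi_t}\ell\big)=\frac d{dt}\pi_t(w).\tag{6}$$

**Regularity in $t$.** Equations (1) and (6) give
$$\sum_{E_k}r_t=\frac{Z(t)}{t^k}\,\frac d{dt}\pi_t(\ell>k).\tag{7}$$
The probability $\pi_t(\ell>k)$ is $t^{k+1}$ times a function analytic on $[0,R)$. So the right side of (7) extends continuously to $[0,R)$. In particular, each rate is bounded near $t=0$.

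For $j\ge1$, the quantity $L^j\ell(w)$ is a polynomial in $t$ of absolute value at most $(2|S|(1+t))^j$. The exponential series for $P^t_\theta\ell(w)$ therefore shows that $\ell_U(w)$ is continuous in $t$. Each rate is an increasing limit of continuous functions, so it is lower semicontinuous. By (7), it is also a continuous function minus finitely many lower semicontinuous ones, so it is upper semicontinuous. Hence the rates are continuous on $(0,R)$.

**Existence.** Start a jump process $M$ at $e$ at time $0$, with rates $r_t$, and run it up to its possible explosion time. Every jump increases the length. So, for each $k$, the probabilities $p_t(w)=\mathbb P(M_t=w)$ with $\ell(w)\le k$ solve a closed finite system of forward equations:
$$\frac d{dt}p_t(w)=\partial(p_tr_t)(w),\qquad p_0=\delta_e.$$
This system is linear, with coefficients that are locally bounded on $[0,R)$, so its solution is unique. By (6), $p_t=\pi_t$. Since $\pi_t$ has total mass one, there is no explosion before time $R$. Thus $M$ is a sorting Mallows process that is Markov with gradient rates.

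**Uniqueness.** Let $\tilde r_t=\nabla\tilde\varphi_t\ge0$ be the rates of another such process. Its forward equations say that $\tilde r_t$ also satisfies (6). By (1),
$$\sum_E\pi_t\tilde r_t=\sum_E\pi_tr_t=\sum_{k\ge0}\frac d{dt}\pi_t(\ell>k)\le\sum_w\ell(w)\Big|\frac d{dt}\pi_t(w)\Big|<\infty.$$
Put $\psi=\varphi_t-\tilde\varphi_t$. Then $\pi_t\nabla\psi$ is absolutely summable and has zero net inflow everywhere. Applying (2) with $f=\arctan\psi$ gives
$$\sum_{(u,v)\in E}\pi_t(u)\,\nabla\psi(u,v)\,\nabla(\arctan\psi)(u,v)=0.$$
Each term is nonnegative and vanishes only if $\nabla\psi(u,v)=0$. Hence $\tilde r_t=r_t$. The rates and the marginals determine the law.

An automorphism of $(W,S)$ preserves $\ell$, $E$ and the gradient condition. By uniqueness, it preserves the law of $M$.

**Finite groups.** Normalize $\varphi_t(e)=0$. The equations (6) for $w\ne e$ form a square linear system for the remaining values of $\varphi_t$, with coefficients rational in $t$. The equation at $e$ follows from the others by summation. The argument just given shows that the homogeneous system has only the zero solution. Cramer's rule now proves item 1.

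We have $\pi_t(w_0)\to1$ as $t\to\infty$, so $M$ almost surely reaches $w_0$ in finite time. Its path is a maximal chain in the weak order. Each such chain has positive probability because the rates are positive. This proves item 2.

For item 3, recall that $\ell(ww_0)=\ell(w_0)-\ell(w)$. Hence $\pi_{1/t}(ww_0)=\pi_t(w)$, and $(u,v)\in E$ if and only if $(vw_0,uw_0)\in E$. So $\hat M_t=M_{(1/t)-}w_0$, with $\hat M_0=e$, is a sorting Mallows process. It is Markov, being the time reversal of a Markov process. By Bayes' rule, its rates are
$$\hat r_t(u,v)=\frac1{t^2}\,\frac{\pi_{1/t}(vw_0)}{\pi_{1/t}(uw_0)}\,r_{1/t}(vw_0,uw_0)=\frac1t\,r_{1/t}(vw_0,uw_0).$$
These are the gradient of $w\mapsto-\varphi_{1/t}(ww_0)/t$. Uniqueness proves item 3. ∎

## 4. Which transpositions can be used

**Proof of Theorem 3.** For each $(a\ b)\in A\setminus\mathcal T^a$ with $a<b$, choose a permutation $\sigma=(a,b,\dots)$ in one-line notation. Put $\tau=(a\ b)\sigma=(b,a,\dots)$. The jump $\sigma\to\tau$ raises $\mathrm{Inv}_2$ by one and fixes every other $\mathrm{Inv}_j$. Let $E'$ be the set of chosen pairs. Extend the definition of $\partial$ to $E\cup E'$, and set $r_t=0$ on $E'$.

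The undirected graph $(S_n,E)$ is connected. So each edge of $E'$ can be completed to a cycle by edges of $E$, traversed in either direction. Adding the signed unit flows around these cycles gives $J:E\cup E'\to\mathbb R$ with $\partial J=0$ and $J=1$ on $E'$.

Choose a continuous function $\varepsilon(t)\ge0$ that is supported in $[1,2]$ and not identically zero. If it is small enough, the rates
$$\tilde r_t(u,v)=r_t(u,v)+\varepsilon(t)J(u,v)/\pi_t(u)$$
are positive on $E$. On $E'$ they are nonnegative, and positive during some time interval. They still satisfy (6). The existence argument of Section 3 therefore gives a smooth Markov Mallows process whose possible jumps are exactly $E\cup E'$. For this process, $\mathcal T(M)=A$. ∎

**Remark on conventions.** The displayed definition in [C] records a jump $\sigma\to\tau$ as $\sigma^{-1}\tau$. We use $\tau\sigma^{-1}$, which also appears in Corsini's proof of his Theorem 1.2.

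Under the literal displayed definition, his Conjecture 1 and Question 2 have trivial negative answers for all $n\ge3$. To see this, fix $i<j$ and consider the permutation whose only nonzero left inversion number is $\mathrm{Inv}_j=j-i$. A smooth process visits it with positive probability. It can enter only from the permutation with $\mathrm{Inv}_j=j-i-1$ and all other left inversion numbers zero. That jump is right multiplication by $(i\ j)$, so every transposition occurs.

This would contradict Corsini's observation for $n=3$, so we take $\tau\sigma^{-1}$ as the intended reading. If one prefers to multiply on the right, as in his discussion of sorting networks, then $M_t^{-1}$ is a Mallows process that is a sorting network in that convention.

## 5. The scaling limit

For $x,y\in[0,1]$, put
$$K_\beta(x,y)=\frac{e^{\beta x}\int_0^ye^{\beta u}\,du}{e^{\beta x}\int_0^ye^{\beta u}\,du+\int_y^1e^{\beta u}\,du}.$$
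This function is smooth in $(\beta,x,y)$. Its derivative in $y$ is
$$\rho_\beta(x,y)=\frac{\beta(e^\beta-1)e^{\beta(x+y)}}{\big(e^{\beta(x+y)}-e^{\beta x}-e^{\beta y}+e^\beta\big)^2},\qquad\rho_0=1,$$
which is strictly positive and symmetric in $x$ and $y$. Direct substitution gives
$$K_0(x,y)=y,\qquad K_\beta(x,z_{x,a}(\beta))=a,\qquad K_\beta(1-x,1-y)=1-K_\beta(x,y).\tag{8}$$

We use Starr's theorem [S, Theorem 1.1], in the parametrization of [AK]:

> Fix $\beta\in\mathbb R$ and let $\sigma\sim\pi_{\exp(\beta/n)}$ on $S_n$. Then $n^{-1}\sum_i\delta_{(i/n,\sigma(i)/n)}$ converges weakly, in probability, to $\rho_\beta(x,y)\,dx\,dy$.

**Proof of Theorem 4.** Implicit constants depend only on $T$. Put $Q_i(\beta)=K_\beta(i/n,X_i(\beta))$. By (8), and because $\rho$ is bounded below for $|\beta|\le T$, it suffices to prove
$$\max_i\sup_{|\beta|\le T}|Q_i(\beta)-Q_i(0)|\to0\quad\text{in probability.}\tag{9}$$

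*Step 1: Starr's theorem holds uniformly in time.* Let
$$C^n_\beta(x,y)=\tfrac1n\#\{j\le xn:X_j(\beta)\le y\},\qquad C_\beta(x,y)=\int_0^xK_\beta(u,y)\,du.$$
By Starr's theorem, $C^n_\beta(x,y)\to C_\beta(x,y)$ in probability at each fixed $(\beta,x,y)$. The function $C^n$ is nondecreasing in $x$ and $y$. It is nonincreasing in $\beta$, since each swap moves the smaller label to the right.

The limit $C$ is continuous. Comparison with a fine finite grid therefore shows that
$$\eta_n:=\sup_{|\beta|\le T,\ x,y\in[0,1]}|C^n_\beta(x,y)-C_\beta(x,y)|\to0\quad\text{in probability.}$$
Choose deterministic integers $m=m_n\ge1$ such that $\varepsilon=m/n\to0$ and $\eta_n/\varepsilon\to0$ in probability.

*Step 2: particles in the bulk.* For $i\le n-m$, take the difference of $C^n_\beta(\cdot,X_i(\beta))$ at $i/n+\varepsilon$ and $i/n$. This gives
$$\tfrac1m\#\{j:i<j\le i+m,\ X_j(\beta)\le X_i(\beta)\}=Q_i(\beta)+O(\varepsilon+\eta_n/\varepsilon).$$
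The left side counts inversions, so it is nondecreasing in $\beta$. Similarly, for $i\ge m$,
$$\tfrac1m\#\{j:i-m<j\le i,\ X_j(\beta)\le X_i(\beta)\}=Q_i(\beta)+O(\varepsilon+\eta_n/\varepsilon).$$
Apart from $j=i$, this left side counts non-inversions, so it is nonincreasing in $\beta$.

Hence there are random variables $\xi_n\ge0$, tending to $0$ in probability, such that for all $-T\le\alpha\le\beta\le T$,
$$Q_i(\beta)\ge Q_i(\alpha)-\xi_n\quad(i\le n-m),\qquad Q_i(\beta)\le Q_i(\alpha)+\xi_n\quad(i\ge m).\tag{10}$$
This proves (9) for the indices $m\le i\le n-m$.

*Step 3: the first few particles.* Put $D_i=Q_i(T)-Q_i(-T)$, and fix an integer $p$. Under $\pi_t$, the variables $\mathrm{Inv}^*_j$ are independent, with $\mathbb P(\mathrm{Inv}^*_j=k)\propto t^k$ for $0\le k\le n-j$. Also, $|\sigma(j)-\mathrm{Inv}^*_j(\sigma)|\le j$.

So, for fixed $\beta$, the variables $X_1(\beta),\dots,X_p(\beta)$ converge in law to independent variables with distribution function $K_\beta(0,\cdot)$. Thus $Q_1(\beta),\dots,Q_p(\beta)$ converge in law to independent uniform variables on $[0,1]$.

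In particular, $\mathbb ED_j\to0$ for $j\le p$. By (10), the negative part of $D_j$ is at most $\min(\xi_n,1)$, whose mean tends to $0$. Therefore
$$\max_{j\le p}|D_j|\to0\quad\text{in probability.}\tag{11}$$

*Step 4: the remaining boundary particles.* Fix $\delta\in(0,1/2)$. Let $\mathcal A$ be the event that every closed subinterval of $[0,1]$ of length $\delta$ contains one of $Q_1(-T),\dots,Q_p(-T)$. By Step 3, $\liminf_n\mathbb P(\mathcal A)\to1$ as $p\to\infty$.

Work on $\mathcal A$, and let $p<i\le m$. If $Q_i(-T)>1-2\delta$, then $D_i\le2\delta$. Otherwise, choose $j\le p$ with
$$\delta\le Q_j(-T)-Q_i(-T)\le2\delta.$$
The function $K$ is Lipschitz in $x$ and increasing in $y$, and $|i-j|/n\le\varepsilon$. So $X_j(-T)>X_i(-T)$ once $n$ is large, uniformly in $i$. Thus $(j,i)$ is an inversion at time $-T$, and it is still one at time $T$. It follows that $Q_i(T)\le Q_j(T)+O(\varepsilon)$, and hence
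$$D_i\le D_j+2\delta+O(\varepsilon).$$

Use (11), and let $n\to\infty$, then $p\to\infty$, then $\delta\to0$. We obtain $\max_{i\le m}\max(D_i,0)\to0$ in probability. For $i\le m$ and large $n$, (10) gives
$$Q_i(-T)-\xi_n\le Q_i(\beta)\le Q_i(T)+\xi_n\qquad(|\beta|\le T).$$
This proves (9) for the indices $i\le m$.

Finally, $w_0M^nw_0$ is also a sorting Mallows process. By (8), its $i$th function $Q$ equals $1-Q_{n+1-i}+O(1/n)$. Applying the last result to this process covers the indices $i>n-m$. ∎

The next result is the analogue for Mallows processes of the semicircle law for swaps in uniform sorting networks [AHRV].

**Corollary 6.** *In the setting of Theorem 4, place mass $n^{-2}$ at $(n\log t,\,k/n)$ for each jump $M^n_t=s_kM^n_{t-}$. Restricted to $[-T,T]\times[0,1]$, this measure converges weakly, in probability, to the measure with density*
$$B_\beta(y)\int_0^1K_\beta(y,x)\big(1-K_\beta(y,x)\big)\,dx,\qquad B_\beta(y)=\frac{2\sinh\frac{\beta y}2\,\sinh\frac{\beta(1-y)}2}{\beta\sinh\frac\beta2}.$$
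*At $\beta=0$, the density is $y(1-y)/6$ by continuity.*

*Proof.* For $0<y<1$, let
$$\Lambda_\beta(y)=\log\frac{\int_0^ye^{\beta u}\,du}{\int_y^1e^{\beta u}\,du}.$$
Then $\partial_y\Lambda_\beta=1/B_\beta$, and
$$\log\frac{K_\beta(x,y)}{1-K_\beta(x,y)}=\beta x+\Lambda_\beta(y).\tag{12}$$
By (8), for $0<a<1$ we have $\Lambda_\beta(z_{x,a}(\beta))=\log\frac a{1-a}-\beta x$. So the limiting curves are straight lines in the coordinate $\Lambda_\beta$. Two curves with $x\ne x'$ meet at most once, and they cross transversally.

Call $(x,a,x',a')\in(0,1)^4$ *good* if $x\ne x'$ and the two curves do not meet at $\beta=\pm T$. Good points form an open set of full measure. Given a continuous test function $f$, let $\Phi(x,a,x',a')$ be the value of $f$ at the meeting point if the curves meet during $(-T,T)$, and $0$ otherwise. On the good set, $\Phi$ is bounded and continuous. Set $\Phi=0$ elsewhere.

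Two particles swap at most once. They do so during $(-T,T]$ exactly when their orders at $-T$ and $T$ differ. By Theorem 4, the value of $f$ at the swap of $i$ and $j$, taken to be $0$ if there is no swap in this interval, is therefore
$$\Phi\big(i/n,X_i(0),j/n,X_j(0)\big)+o(1).$$
The error tends to $0$ in probability, uniformly over pairs whose parameters lie in a fixed compact set of good points.

By Starr's theorem at $\beta=0$, the points $(i/n,X_i(0))$ equidistribute in the unit square. Exhaust the good set by compact sets. The integral of $f$ against the swap measure then converges in probability to $\frac12\int_{[0,1]^4}\Phi$.

For fixed $x\ne x'$, substitute $(a,a')=(K_\beta(x,y),K_\beta(x',y))$. This map of $(\beta,y)$ is injective, because two curves meet at most once. By (12), its Jacobian has absolute value $|x-x'|\,B_\beta(y)\rho_\beta(x,y)\rho_\beta(x',y)$. The limiting density is thus
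$$\frac{B_\beta(y)}2\iint|x-x'|\,\rho_\beta(x,y)\rho_\beta(x',y)\,dx\,dx'.$$
By the symmetry of $\rho_\beta$, the density $\rho_\beta(\cdot,y)$ has distribution function $F=K_\beta(y,\cdot)$. For independent $Y,Y'$ with distribution function $F$, we have $\frac12\mathbb E|Y-Y'|=\int F(1-F)$. This gives the stated formula. ∎
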